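\documentclass[12pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{a4wide,amssymb,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\I}{\mathcal{I}}
\DeclareMathOperator{\var}{\mathbb{V}ar}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title[Rough statistics on Riemannian manifolds]{Rough statistics and entanglement entropy of the harmonic ensemble on Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the determinantal point process defined by the frequencies up to $L$ of the Laplacian on a complete Riemannian manifold of dimension $d\ge2$. For every bounded Borel set, the variance of the number of points, divided by $L^{d-1}\log L$, tends to a multiple of the perimeter. More generally, we prove Widom's trace formula for all bounded sets of finite perimeter and find the exact decay that it requires of the test function. In particular, the R\'enyi entanglement entropy of order $\alpha$ obeys the logarithmic area law for all such sets if and only if $\alpha\ge 1-1/d$.
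\end{abstract}

\maketitle

\section{Introduction}

Suppose that we estimate the volume of a subset $A$ of a compact $d$-dimensional manifold by drawing $N$ random points and counting the number $n_A$ that fall in $A$. For independent points the variance of $n_A$ is of order $N$. If the points repel each other, the fluctuations come mostly from the vicinity of the boundary of $A$ and are much smaller. For the harmonic ensemble on the sphere, Levi, Marzo and Ortega-Cerd\`a \cite[Theorem 2.3]{LMO23} proved that $\var(n_A)/(N^{1-1/d}\log N)$ tends to a multiple of the perimeter of $A$, whatever the Borel set $A$.

Their proof uses that the kernel of the process is an explicit radial function, and it concerns only the second moment. In this work we treat an arbitrary complete manifold, and we determine the asymptotic distribution of the eigenvalues which govern the whole law of $n_A$, as well as the entanglement entropy of $A$. We assume nothing on $A$ except that it is bounded.

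\textbf{Notation.} By $A\lesssim B$ we mean $A\le CB$ for some constant $C$, and $A\approx B$ stands for the two-sided estimate. The symbol $\|\cdot\|$ denotes the $L^2$ norm of a function or the norm of an operator. The singular values of an operator are $\mathsf s_1(X)\ge \mathsf s_2(X)\ge\dots$, and $\|X\|_q^q=\sum_j\mathsf s_j(X)^q$. We set $\hat a(t)=\int e^{-itu}a(u)\,du$ and write $\check a$ for the inverse transform. The unit ball of $\R^{d-1}$ has volume $|\mathbb B^{d-1}|$.

\subsection{Determinantal point processes}

Throughout, $\M$ is a smooth, connected, complete Riemannian manifold without boundary, of dimension $d\ge2$. Its volume measure $V$ is not normalized. Let $P=\sqrt{-\Delta}$, let $\Pi_L=\chi_{[0,L]}(P)$, and let $K_L(x,y)$ be the kernel of $\Pi_L$.

\subsubsection{Harmonic ensemble}
We give this name to the point process with joint intensities $\det(K_L(x_i,x_j))_{i,j}$ with respect to $V$; see \cite{HKPV09} for background. When $\M$ is compact it has $N\sim cL^d$ points, and on the sphere it is the process of \cite{BMOC16,LMO23}. When $\M=\R^d$ it is the Bessel point process, with kernel
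\[
\mathcal B_L(r)=\Big(\frac{L}{2\pi r}\Big)^{d/2}J_{d/2}(Lr),\qquad r=|x-y|.
\]

\subsubsection{Concentration operator and entropy}
For a bounded Borel set $A$, the operator $T_L=\chi_A\Pi_L\chi_A$ is of trace class. Denote its nonzero eigenvalues by $t_j\in(0,1]$ and put $u_j=t_j(1-t_j)$. Then $n_A$ is distributed as a sum of independent Bernoulli variables with parameters $t_j$ \cite{HKPV09}, and so $\var(n_A)=\sum_ju_j$. The nonzero $\sqrt{u_j}$ are the nonzero singular values of
\[
H=\chi_{A^c}\Pi_L\chi_A=\chi_{A^c}[\Pi_L,\chi_A],
\]
because $H^*H=T_L-T_L^2$. The R\'enyi entanglement entropy of order $\alpha>0$ is
\[
S_\alpha(A)=\sum_j\mathfrak h_\alpha(t_j),\qquad \mathfrak h_\alpha(t)=\frac{\log(t^\alpha+(1-t)^\alpha)}{1-\alpha}.
\]
The von Neumann entropy $S_1$ corresponds to $\mathfrak h_1(t)=-t\log t-(1-t)\log(1-t)$.

\subsection{Caccioppoli sets}

The perimeter $\Per(A)\in[0,\infty]$ is the total variation of $\chi_A$. It equals $\mathcal H^{d-1}(\partial_*A)$, where $\partial_*A$ is the measure theoretic boundary, and it is lower semicontinuous under $L^1$ convergence. We call $A$ a Caccioppoli set if $\Per(A)<\infty$, and then we let $\mu$ be the restriction of $\mathcal H^{d-1}$ to $\partial_*A$.

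We need two more facts, which are local and pass from $\R^d$ to $\M$ through charts; see \cite{EG15,Mag12}. The first is the relative isoperimetric inequality. If $B$ is a ball of small radius $r$ centered in a fixed compact set, and $v$ is the smaller of $V(B\cap A)$ and $V(B\setminus A)$, then
\begin{equation}\label{isop}
v^{1-1/d}\lesssim\mu(B),\qquad\text{and hence}\qquad v\lesssim r\mu(B).
\end{equation}
The second is De Giorgi's blow-up theorem. For $\mu$-almost every $p$ there is a unit vector $\nu$ such that, in the coordinates $\xi\mapsto\exp_p(\xi/s)$ and as $s\to\infty$,
\begin{equation}\label{degiorgi}
\chi_A\to\chi_{\{\xi\cdot\nu>0\}}\ \text{ in }L^1_{\rm loc},\qquad s^{d-1}\mu\to\mathcal H^{d-1}|_{\nu^\perp}\ \text{ weakly}.
\end{equation}

\section{Main results}

We begin with the variance. Set
\[
\kappa_d=\frac{|\mathbb B^{d-1}|}{\pi(2\pi)^d}.
\]

\begin{thm}\label{thm:variance}
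For every bounded Borel set $A\subset\M$,
\[
\lim_{L\to\infty}\frac{\var(n_A)}{L^{d-1}\log L}=\kappa_d\Per(A)\in[0,\infty].
\]
\end{thm}

No symmetry and no hypothesis on the geodesic flow are needed. For the sphere and for $\R^d$ a limit of this form is proved in \cite{LMO23}, and in $\R^d$ it has been extended to bounded functions of bounded variation in \cite{ALMO26}. Deleporte and Lambert \cite{DL24} obtained the analogue for Schr\"odinger operators in $\R^d$ and smooth sets. Our constant agrees with theirs, and it corrects the value printed in the November 2023 version of \cite{LMO23}.

The variance is the trace of $g(T_L)$ for $g(t)=t(1-t)$. Our main result deals with general $g$. Define
\[
\Phi(u)=u^{1-1/d}\log(1/u)\quad(0<u\le 1/4),\qquad\Phi(0)=0.
\]

\begin{thm}\label{thm:widom}
Let $A\subset\M$ be a bounded Caccioppoli set. Let $g:[0,1]\to\R$ be a Borel function, continuous almost everywhere, with $|g(t)|\lesssim\Phi(t(1-t))$. Then
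\begin{equation}\label{widom}
\lim_{L\to\infty}\frac{\tr g(T_L)}{L^{d-1}\log L}=\kappa_d\Per(A)\int_0^1\frac{g(t)}{t(1-t)}\,dt.
\end{equation}
If the $r$-neighborhood of the topological boundary of $A$ has volume $O(r)$ as $r\to0$, then $\Phi(u)$ can be replaced by $u^\alpha$, for any $\alpha>0$.
\end{thm}

In particular, for $0<a<b<1$ the number of eigenvalues in $(a,b)$ is
\[
\Big(\kappa_d\Per(A)\log\frac{b(1-a)}{a(1-b)}+o(1)\Big)L^{d-1}\log L.
\]

Formula \eqref{widom} goes back to Landau and Widom \cite{LW80} for intervals. Its version in $\R^d$ was conjectured by Widom \cite{Wid82} and proved by Sobolev \cite{Sob13} for regular sets. It was then extended to the entropies and to functions with H\"older singularities \cite{LSS14,Sob17}, as predicted in \cite{GK06}.

Three recent works are the closest to ours. Fournais, Larsen, Seiringer and Solovej \cite{FLSS26} prove the formula in $\R^d$ for sets of finite perimeter and polynomial $g$; we follow the account of their result given in \cite{KL26}. Kulikov and Larsen \cite{KL26} allow very rough $g$ when $\partial A$ has finite upper Minkowski content and the frequency set is a finite union of parallelepipeds. Ma and Zheng \cite{MZ26} treat Schr\"odinger operators in $\R^d$, smooth sets, and continuous $g$ with power decay at the endpoints. These papers cover frequency sets or potentials that we do not consider. On the other hand, we know of no earlier proof of \eqref{widom} on a general manifold, even for smooth sets. The entropy asymptotics for general Caccioppoli sets, and the next two theorems, seem to be new even in $\R^d$.

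One would hope that any power decay of $g$ suffices for Caccioppoli sets, as it does for smooth ones. This is false: the function $\Phi$ is optimal, logarithm included.

\begin{thm}\label{thm:sharp}
Let $\Psi:[0,1/4]\to[0,\infty)$ be nondecreasing, with $\limsup_{u\to0}\Psi(u)/\Phi(u)=\infty$. Then there is a bounded open Caccioppoli set $A\subset\M$ such that
\[
\limsup_{L\to\infty}\frac{1}{L^{d-1}\log L}\sum_j\Psi(u_j)=\infty.
\]
\end{thm}

For sets of infinite perimeter, the variance could conceivably blow up only because of eigenvalues close to $0$ or $1$. This does not happen.

\begin{thm}\label{thm:infinite}
If $A\subset\M$ is a bounded Borel set with $\Per(A)=\infty$, there is $\varepsilon>0$ such that
\[
\lim_{L\to\infty}\frac{\#\{j:\varepsilon<t_j<1-\varepsilon\}}{L^{d-1}\log L}=\infty.
\]
\end{thm}

Thus \eqref{widom} holds for every bounded Borel set if $g$ is as in Theorem~\ref{thm:widom} and is also continuous and positive on $(0,1)$. We do not know whether every $\varepsilon<1/2$ works in Theorem~\ref{thm:infinite}. For the entropies the answer is complete.

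\begin{cor}\label{cor:entropy}
The identity
\[
\lim_{L\to\infty}\frac{S_\alpha(A)}{L^{d-1}\log L}=\frac{\pi^2}{6}\Big(1+\frac1\alpha\Big)\kappa_d\Per(A)
\]
holds for all bounded Borel sets $A\subset\M$ if and only if $\alpha\ge1-1/d$. In particular, it always holds for the von Neumann entropy.
\end{cor}

Let us describe the method. We smooth the spectral cutoff at a scale $s$ and differentiate in $s$. The derivative involves only distances of order $1/s$, at which $A$ looks like a half-space. A comparison of wave equations in normal coordinates then reduces the problem to lines, where it is solved by Kac's combinatorial identity \cite{Kac54}. The smoothing is akin to working at positive temperature \cite{LSS17}, and the reduction to lines is the heuristic picture of Swingle \cite{Swi10}.

The small eigenvalues are controlled by adding Schatten quasi-norms over dyadic scales, in the spirit of \cite{DL24,KL26,MZ26}. Since $\partial A$ may have positive volume, we cannot cover it by few balls, and we replace $A$ at each scale by a discretized set. A related description of the perimeter by counting cubes appears in \cite{ABBF16}.

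\section*{Proofs}

From now on all points range over a fixed compact neighborhood of $\overline A$, on which the constants may depend. We let $s_*$ be a large constant, take $L\ge s_*$, and write $\Pi=\Pi_L$.

\subsection{Spectral multipliers: local estimates}

If $m$ is even and $\hat m$ is integrable and supported in $[-r,r]$, then
\[
m(P)=\frac1{2\pi}\int\hat m(t)\cos(tP)\,dt
\]
enlarges supports by at most $r$, by finite speed of propagation \cite{CGT82}. By H\"ormander's local Weyl law \cite{Hor68}, the kernel of $\chi_{[\ell,\ell+1]}(P)$ is $O((1+\ell)^{d-1})$ on the diagonal, locally uniformly. Summing over $\ell$, we see that if $1\le s\le L$ and $|m(\tau)|\lesssim(1+|\tau-L|/s)^{-d}$ for $\tau\ge0$, then
\begin{equation}\label{HS}
\|m(P)\delta_y\|^2\lesssim sL^{d-1},\qquad\|m(P)\chi_E\|_2^2\lesssim sL^{d-1}V(E).
\end{equation}
We say that $m$, or $m(P)$, is \emph{$s$-concentrated} if $|m(\tau)|\le C_N(1+|\tau-L|/s)^{-N}$ for all $\tau\ge0$ and all $N$, with $C_N$ independent of $s$ and $L$.

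Recall that $\|X+Y\|_q^q\le\|X\|_q^q+\|Y\|_q^q$ for $0<q\le1$ \cite[Chapter 11]{BS87}. Applying this with exponent $q/2$ to the operators $X\chi_{E_i}X^*$ gives
\begin{equation}\label{subadd}
\|X\chi_E\|_q^q\le\sum_i\|X\chi_{E_i}\|_q^q\qquad\text{if }E\subset\bigcup_iE_i\text{ and }0<q\le2.
\end{equation}

\begin{lem}\label{lem:schatten}
Let $1\le s\le\sigma\le L$, let $m$ be $s$-concentrated, and let $E$ be contained in a ball of radius $O(1/\sigma)$. Then, for each $0<q\le2$,
\[
\|m(P)\chi_E\|_q^q\lesssim(L/\sigma)^{d-1}\big(s\sigma^{d-1}V(E)\big)^{q/2}.
\]
\end{lem}

\begin{proof}
For $q=2$ this is \eqref{HS}. Put
\[
\varrho(u)=\Big(\frac{\sin^2u}{u^2}+\frac{\sin^2(u+1)}{(u+1)^2}\Big)^d,\qquad
w(\tau)=\varrho\Big(\frac{\tau-L}\sigma\Big)+\varrho\Big(\frac{-\tau-L}\sigma\Big).
\]
Then $w(\tau)\approx(1+|\tau-L|/\sigma)^{-2d}$ for $\tau\ge0$, and $w(P)$ enlarges supports by at most $2d/\sigma$. Given $\ell\ge1$, there is therefore a ball $B$ of radius $O(1/\sigma)$ such that
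\[
m(P)\chi_E=\big[(mw^{-\ell})(P)\chi_B\big]\big[w(P)\chi_B\big]^{\ell-1}\big[w(P)\chi_E\big].
\]
The function $mw^{-\ell}$ is $s$-concentrated. By \eqref{HS}, the squared Hilbert--Schmidt norms of the three brackets are bounded by multiples of $sL^{d-1}\sigma^{-d}$, $(L/\sigma)^{d-1}$ and $\sigma L^{d-1}V(E)$. H\"older's inequality gives the result for $q=2/(\ell+1)$. The other exponents follow since $\log\|X\|_q^q$ is convex in $q$.
\end{proof}

Fix a real even Schwartz function $\eta$, with $\hat\eta$ supported in $[-1/2,1/2]$ and $\int\eta^2=1$. Define
\[
h(u)=\int_u^\infty\eta^2,\qquad h_\lambda(\tau)=h(\tau-\lambda)-h(\tau+\lambda),\qquad Q_s=h_{L/s}(P/s)\quad(1\le s\le L).
\]
The function $h_\lambda$ is even, and $\hat h_\lambda(t)=2t^{-1}\sin(\lambda t)\widehat{\eta^2}(t)$. Hence $0\le Q_s\le1$, the operator $Q_s$ enlarges supports by at most $1/s$, and $\Pi-Q_s$ is $s$-concentrated. Both $\Pi$ and $Q_L$ are $L$-concentrated. The kernel of $Q_L$ is $O(L^d)$, by \eqref{HS} applied to $Q_L^{1/2}$. Finally, $\Pi\lesssim Q_L$ as operators, since $h_1>0$.

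\subsection{Comparison with the Euclidean space}

Fix $R\ge1$ and a point $y$. For large $s$ we use the chart $z\mapsto\exp_y(z/s)$, $|z|<R+2$, which gives normal coordinates for the metric dilated by $s$. Let $\Theta(z)\,dz$ be the volume form of that metric. The map
\[
\I v(z)=s^{-d/2}\Theta(z)^{1/2}v(\exp_y(z/s))
\]
is unitary from $L^2(B(y,(R+2)/s))$ onto $L^2(B(0,R+2),dz)$, and $\I\delta_y=s^{d/2}\delta_0$. Let $\Delta_0$ and $P_0$ be the Euclidean operators, and let $\Omega_{kj}=z_k\partial_j-z_j\partial_k$.

\begin{lem}\label{lem:compare}
Let $\lambda\ge1$. Let $m$ be even, with $\hat m$ supported in $[-1,1]$, $|\hat m(t)|\lesssim1/|t|$, and $|m(\tau)|\le C_N(1+|\tau|/\lambda)^{-N}$ for all $N$. Put $\mathcal E=\I\,m(P/s)\,\I^{-1}-m(P_0)$. Then, uniformly in $y$, $s$ and $\lambda$:
\begin{enumerate}
\item[(i)] $\|\mathcal Ev\|\lesssim s^{-2}\big(\|v\|+\sum_{k,j}\|\Omega_{kj}v\|\big)$ if $v$ is supported in $B(0,R)$;
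\item[(ii)] $\|\mathcal E\delta_0\|\lesssim\lambda^{d/2-2/3}$.
\end{enumerate}
\end{lem}

\begin{proof}
With summation over repeated indices,
\[
\widetilde\Delta:=\I\,s^{-2}\Delta\,\I^{-1}=\Delta_0+\partial_ia^{ij}\partial_j+b,
\]
where $\delta^{ij}+a^{ij}$ is the inverse of the metric. The functions $a^{ij}$ and $b$ are $O(s^{-2})$ together with all their derivatives, and $a^{ij}=O(s^{-2}|z|^2)$. The Gauss lemma gives $a^{ij}z_j=0$, and consequently
\begin{equation}\label{gauss}
a^{ij}\partial_j=|z|^{-2}a^{ij}z_k\Omega_{kj}.
\end{equation}
For $|t|\le1$, the function $w(t)=\I\cos(tP/s)\I^{-1}v-\cos(tP_0)v$ is supported inside the chart, has zero Cauchy data, and solves
\[
(\partial_t^2-\widetilde\Delta)w=F,\qquad F(t)=(\partial_ia^{ij}\partial_j+b)\cos(tP_0)v.
\]
The energy estimate \cite[\S23.2]{Hor85} gives $\|w(t)\|_{H^{\beta+1}}\lesssim|t|\sup_{|t'|\le1}\|F(t')\|_{H^\beta}$ for every real $\beta$. The constant is uniform because the coefficients are bounded in $C^\infty$. Integrating against $\hat m$, we get
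\[
\|\mathcal Ev\|_{H^{\beta+1}}\lesssim\sup_{|t|\le1}\|F(t)\|_{H^\beta}.
\]
Part (i) follows from the case $\beta=-1$ and \eqref{gauss}, since $\Omega_{kj}$ commutes with $P_0$.

If $v=\delta_0$, then $\cos(tP_0)v$ is radial, so $F(t)=b\cos(tP_0)\delta_0$. This is bounded in $H^{-d/2-1/4}$. Hence $\mathcal E\delta_0$ is bounded in $H^{-\gamma}$, where $\gamma=d/2-3/4>0$. We have $(1+\tau^2)^{N+d}|m(\tau)|\lesssim\lambda^{2N+2d}$, so the spectral theorem and local elliptic regularity show that both terms of $\mathcal E\delta_0$ are $O(\lambda^{2N+2d})$ in $H^{2N}$. By interpolation,
\[
\|\mathcal E\delta_0\|\lesssim\lambda^{\gamma(2N+2d)/(2N+\gamma)}.
\]
For large $N$ this proves (ii).
\end{proof}

\begin{lem}\label{lem:lower}
For each $c>0$ there is $C$ with the following property. If $C/L\le r\le1/C$ and $E\subset B(y,8r)\setminus B(y,cr)$ has $V(E)\ge cr^d$, then
\[
\int_EK_L(x,y)^2\,dV(x)\ge C^{-1}L^{d-1}/r.
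\]
\end{lem}

\begin{proof}
Apply Lemma~\ref{lem:compare}(ii) with $s=s_*$ and $m=h_{L/s_*}$. Apply also \eqref{HS} to $\Pi-Q_{s_*}$, both on $\M$ and on $\R^d$. This gives
\[
\Big(\int_EK_L(x,y)^2\,dV(x)\Big)^{1/2}=\Big(\int_{\exp_y^{-1}E}\mathcal B_L(|z|)^2\,dz\Big)^{1/2}+O(L^{(d-1)/2}).
\]
Up to a constant factor, $\mathcal B_L(\rho)^2$ equals
\[
L^{d-1}\rho^{-d-1}\Big(\cos^2\big(L\rho-\tfrac{(d+1)\pi}4\big)+O\big(\tfrac1{L\rho}\big)\Big).
\]
When $Lr\ge1$, the part of the ball $|z|<8r$ where the cosine is less than $\delta$ in modulus has measure $O(\delta r^d)$. Choose $\delta$ small in terms of $c$, and then $Lr$ large. The Euclidean integral is then $\gtrsim L^{d-1}/r$, which dominates the error for small $r$.
\end{proof}

\subsection{Discretization of a Borel set}

For small $r$, let $\mathcal N_r$ be a maximal $r$-separated subset of $\M$. The balls $B(x,r)$ with $x\in\mathcal N_r$ cover $\M$, and near $A$ the balls $B(x,4r)$ have bounded overlap. We call $x\in\mathcal N_r$ \emph{empty} if $A$ occupies at most the fraction $4^{-d}/8$ of the volume of $B(x,4r)$. We call it \emph{full} if the same is true of $A^c$, and \emph{mixed} otherwise.

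Let $\mathcal M_r$ be the set of mixed points. Define
\[
M_r=\bigcup_{x\text{ mixed}}B(x,r),\qquad A_r=\bigcup_{x\text{ mixed or full}}B(x,r).
\]
Put $E_x=B(x,r)\cap A$ if $x$ is empty, and $E_x=B(x,r)\setminus A$ if $x$ is full. Then
\begin{equation}\label{dust}
A\triangle A_r\subset M_r\cup\bigcup_{x\in\mathcal N_r\setminus\mathcal M_r}E_x.
\end{equation}

\begin{lem}\label{lem:pixel}
For small $r$ the following hold.
\begin{enumerate}
\item[(a)] $A_r\triangle A_{r/2}\subset M_r\cup M_{r/2}$, and $B(p,r)\subset A_r$ for every $p\in A_r\setminus M_r$.
\item[(b)] If $\Per(A)<\infty$, then $\#\mathcal M_r\lesssim r^{1-d}$, and $\sum_xV(E_x)^{1-1/d}\to0$ as $r\to0$.
\item[(c)] If $\Per(A)=\infty$, then $r^{d-1}\#\mathcal M_r\to\infty$ as $r\to0$.
\end{enumerate}
\end{lem}

\begin{proof}
Small balls have almost Euclidean volume. So, if $r'\le r$, $x\in\mathcal N_{r'}$ and $B(p,r)\subset B(x,4r')$, then
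\begin{equation}\label{quarter}
\frac{V(A\cap B(p,r))}{V(B(p,r))}\le\frac14\ \text{ if $x$ is empty},\qquad
\frac{V(A\cap B(p,r))}{V(B(p,r))}\ge\frac34\ \text{ if $x$ is full}.
\end{equation}
If either claim of (a) failed at $p$, the ball $B(p,r)$ would satisfy both inequalities. This proves (a).

By \eqref{isop}, $\mu(B(x,4r))\gtrsim r^{d-1}$ for mixed $x$, which gives the first part of (b). For the other points, \eqref{isop} and \eqref{quarter} give $V(E_x)^{1-1/d}\lesssim\mu(B(x,r))$. Moreover, every $p\in B(x,r)$ satisfies one of the inequalities \eqref{quarter}. By \eqref{degiorgi} the quotient in \eqref{quarter} tends to $1/2$ for $\mu$-almost every $p$. Hence the $\mu$-measure of the union of these balls tends to $0$, and (b) follows.

By (a), $\partial A_r$ lies in the union of the spheres $\partial B(x,r)$ with $x\in\mathcal M_r$. Therefore $\Per(A_r)\lesssim r^{d-1}\#\mathcal M_r$. Also, $\chi_{A_r}\to\chi_A$ almost everywhere by the Lebesgue density theorem. Lower semicontinuity of the perimeter gives (c).
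\end{proof}

\subsection{Caccioppoli sets: eigenvalues near the endpoints}

\begin{prop}\label{prop:tail}
If $A$ is a bounded Caccioppoli set, then
\[
\lim_{\delta\to0}\limsup_{L\to\infty}\frac1{L^{d-1}\log L}\sum_{u_j\le\delta}\Phi(u_j)=0.
\]
If the $r$-neighborhood of $\partial A$ has volume $O(r)$, the same holds with $u^\alpha$ in place of $\Phi(u)$, for any $\alpha>0$.
\end{prop}

\begin{proof}
Let $s_j=2^{-j}L$ for $0\le j\le J$, where $s_*\le s_J<2s_*$, and let $\chi_j$ be the characteristic function of $A_{1/s_j}$. We first show that
\begin{equation}\label{pixelbound}
\|[\Pi,\chi_0]\|_q^q\lesssim L^{d-1}\log L\qquad\text{for each }0<q\le1.
\end{equation}
Write $\Pi=(\Pi-Q_{s_J})+\sum_{j=0}^JD_j$, where $D_0=Q_L$ and $D_j=Q_{s_j}-Q_{s_{j-1}}$ for $j\ge1$. By Lemma~\ref{lem:schatten} and \eqref{subadd}, the first term contributes $O(L^{d-1})$. The operator $D_j$ is $s_j$-concentrated and enlarges supports by at most $1/s_j$. We split
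\[
[D_j,\chi_0]=[D_j,\chi_j]+\sum_{i=1}^j[D_j,\chi_{i-1}-\chi_i].
\]

By Lemma~\ref{lem:pixel}, the function $\chi_{i-1}-\chi_i$ is supported in $O(s_i^{d-1})$ balls of radius $1/s_i$. Lemma~\ref{lem:schatten}, with $s=s_j$ and $\sigma=s_i$, gives
\[
\|[D_j,\chi_{i-1}-\chi_i]\|_q^q\lesssim s_i^{d-1}(L/s_i)^{d-1}(s_j/s_i)^{q/2}=L^{d-1}2^{-(j-i)q/2}.
\]
Next, $[D_j,\chi_j]$ is the difference of $(1-\chi_j)D_j\chi_j$ and its adjoint. By Lemma~\ref{lem:pixel}(a), that operator equals $(1-\chi_j)D_j\chi_{M_{1/s_j}}$. So $\|[D_j,\chi_j]\|_q^q\lesssim L^{d-1}$ in the same way. Summing over $i$ and $j$ proves \eqref{pixelbound}.

By \eqref{dust} with $r=1/L$, we have $\chi_A=\chi_0+f_1+f_2$, where $|f_1|\le\chi_{M_{1/L}}$ and $|f_2|\le\chi_{\bigcup E_x}$. Put $X=[\Pi,\chi_0+f_1]$ and $Y=[\Pi,f_2]$. From \eqref{pixelbound} and Lemma~\ref{lem:schatten} with $s=\sigma=L$,
\[
\|X\|_q^q\lesssim L^{d-1}\log L\quad(q\le1),\qquad\|Y\|_q^q\lesssim\sum_x\big(L^dV(E_x)\big)^{q/2}\quad(q\le2).
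\]
At most $O(L^d)$ of the sets $E_x$ are nonempty. Together with Lemma~\ref{lem:pixel}(b), this yields
\[
\|Y\|_{1/4}^{1/4}\lesssim L^d,\qquad\|Y\|_{2-2/d}^{2-2/d}=o(L^{d-1}).
\]

Since $H=\chi_{A^c}(X+Y)$, we have $\mathsf s_{2k-1}(H)^2\le\max(x_k,y_k)$, where $x_k=4\mathsf s_k(X)^2$ and $y_k=4\mathsf s_k(Y)^2$. For small $\delta$ the function $\Phi$ increases on $[0,\delta]$, so
\[
\sum_{u_j\le\delta}\Phi(u_j)\le2\sum_k\Phi(\min(x_k,\delta))+2\sum_k\Phi(\min(y_k,\delta)).
\]
As $\Phi(u)\lesssim u^{1/4}$, the first sum is $\lesssim\delta^{1/8}\|X\|_{1/4}^{1/4}\lesssim\delta^{1/8}L^{d-1}\log L$. Considering separately $u\ge L^{-8}$ and $u<L^{-8}$, we also have
\[
\Phi(u)\lesssim u^{1-1/d}\log L+L^{-1}u^{1/8}.
\]
Thus the second sum is $o(L^{d-1}\log L)$, and the first assertion follows.

Under the additional hypothesis only $O(L^{d-1})$ of the sets $E_x$ are nonempty, because the corresponding balls meet $\partial A$. Then $\|H\|_q^q\lesssim L^{d-1}\log L$ for every $q\le1$. For $q=\min(\alpha,1)$ we conclude with $\sum_{u_j\le\delta}u_j^\alpha\le\delta^{\alpha/2}\|H\|_q^q$.
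\end{proof}

\subsection{Caccioppoli sets: moments}

Fix an integer $n\ge2$ and put $c_n=\sum_{j=1}^{n-1}1/j$.

\begin{prop}\label{prop:moments}
If $A$ is a bounded Caccioppoli set, then
\[
\lim_{L\to\infty}\frac{\tr(T_L-T_L^n)}{L^{d-1}\log L}=c_n\kappa_d\Per(A).
\]
\end{prop}

We write $\chi=\chi_A$ and $\lambda=L/s$, and we study the function
\[
F(s)=\tr\big(\chi Q_s^n\chi-(\chi Q_s\chi)^n\big),\qquad s_*\le s\le L.
\]
Let $\zeta(u)=u\eta(u)$ and $k=\eta\zeta$. Then $s\partial_sQ_s=k_\lambda(P/s)$, where $k_\lambda(\tau)=k(\tau-\lambda)+k(-\tau-\lambda)$. By Lemma~\ref{lem:schatten} we may differentiate in trace norm, and we get
\[
sF'(s)=n\tr\big(k_\lambda(P/s)W\big),\qquad W=Q_s^{n-1}\chi-(\chi Q_s)^{n-1}\chi.
\]

We factor $k_\lambda$ in order to localize this trace. For $a\in\{\eta,\zeta\}$ and $i\in\{-1,0,1\}$, set
\[
a^{[i]}(\tau)=(\tau/\lambda)^i\big(a(\tau-\lambda)+(-1)^ia(-\tau-\lambda)\big).
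\]
Then $k_\lambda=\frac12(\eta^{[0]}\zeta^{[0]}+\eta^{[1]}\zeta^{[-1]})$. Each $a^{[i]}$ is even, and by the Paley--Wiener theorem its Fourier transform is supported in $[-1/2,1/2]$. Moreover,
\begin{equation}\label{window}
|a^{[i]}(\tau)|\le C_N(1+|\tau-\lambda|)^{-N}\quad(\tau\ge0,\ \lambda\ge1),\qquad\lim_{\lambda\to\infty}a^{[i]}(\lambda+u)=a(u).
\end{equation}
For $i=-1$ and $\tau\le\lambda/2$ the bound comes from the mean value theorem; the other cases are immediate. Thus $a^{[i]}(P/s)$ is $s$-concentrated, and Lemma~\ref{lem:compare} applies to $a^{[i]}$.

For $i=0,1$ define
\[
\varphi_y=\eta^{[i]}(P/s)\delta_y,\qquad\psi_y=\zeta^{[-i]}(P/s)\delta_y,\qquad\Gamma_i(y)=\frac{\langle W\varphi_y,\psi_y\rangle}{sL^{d-1}}.
\]
The functions $\Gamma_i$ are uniformly bounded by \eqref{HS}, and
\begin{equation}\label{derivative}
\frac{sF'(s)}{L^{d-1}}=\frac n2\sum_{i=0,1}s\int_\M\Gamma_i\,dV.
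\end{equation}
The model for $W$ is the following operator on $L^2(\R)$, where $D=-i\,d/dt$ and $\phi$ is a bounded function:
\[
\mathcal W(\phi)=h(D)^{n-1}\phi-(\phi\,h(D))^{n-1}\phi.
\]

\begin{lem}\label{lem:rays}
Let $s\to\infty$ and $\lambda\to\infty$ along a sequence, with $y$ possibly varying. Suppose that $\chi(\exp_y(z/s))\to f(z)$ in $L^1_{\rm loc}(\R^d)$, and put $f_\omega(t)=f(t\omega)$. Then, for $i=0,1$,
\[
\Gamma_i(y)\longrightarrow(2\pi)^{1-d}\int_{\mathbb S^{d-1}}\langle\mathcal W(f_\omega)\check\eta,\check\zeta\rangle\,d\omega,
\]
where $d\omega$ is the unnormalized surface measure.
\end{lem}

\begin{proof}
For $b\in L^2(\R\times\mathbb S^{d-1})$, let $\hat b$ be its Fourier transform in the first variable. Define $U_\lambda b\in L^2(\R^d)$ by
\[
\widehat{U_\lambda b}(\rho\omega)=(2\pi/\rho)^{(d-1)/2}\,\hat b(\rho-\lambda,\omega),\qquad\rho>0.
\]
The operator $U_\lambda$ is a contraction and commutes with rotations, and $\langle U_\lambda b,U_\lambda b'\rangle\to\langle b,b'\rangle$. Define also
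\[
U'_\lambda b(r\omega)=r^{-(d-1)/2}\big(e^{i\vartheta}b(r,\omega)+e^{-i\vartheta}b(-r,-\omega)\big),\qquad\vartheta=\lambda r-\frac{(d-1)\pi}4.
\]
The functions $|U_\lambda'b|$ have an $L^2$ majorant independent of $\lambda$, and $\|U'_\lambda b\|\to\|b\|$ by the Riemann--Lebesgue lemma.

If $\hat b$ is smooth with compact support, stationary phase on the sphere shows that $U_\lambda b-U'_\lambda b\to0$ uniformly on compact subsets of $\R^d\setminus\{0\}$. Given the majorant and the common limit of the norms, it follows that
\begin{equation}\label{UU}
\|U_\lambda b-U_\lambda'b\|\to0.
\end{equation}
By density, \eqref{UU} holds for every $b$.

For a sequence of functions $v$ supported in $B(y,n/s)$, write $v\sim b$ if $\|\I v-U_\lambda b\|\to0$. We check three properties of this relation.

First, $(sL^{d-1})^{-1/2}\varphi_y\sim(2\pi)^{(1-d)/2}\check\eta$, where the right side does not depend on $\omega$. Indeed, by Lemma~\ref{lem:compare}(ii) the image of the left side under $\I$ is
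\[
\lambda^{-(d-1)/2}\eta^{[i]}(P_0)\delta_0+O(\lambda^{-1/6}),
\]
and it remains to take Fourier transforms and use \eqref{window}. The same holds for $\psi_y$ and $\check\zeta$.

Second, $v\sim b$ implies $\chi v\sim f_\omega b$. This follows from \eqref{UU}, the majorant, and the identity $fU'_\lambda b=U'_\lambda(f_\omega b)$.

Third, $v\sim b$ implies $Q_sv\sim h(D)b$, provided $Q_sv$ is still supported in $B(y,n/s)$. Since $h_\lambda(\lambda+u)\to h(u)$ boundedly, we have $\|h_\lambda(P_0)U_\lambda b-U_\lambda h(D)b\|\to0$. So we must show that $\mathcal E\I v\to0$, where $\mathcal E$ is the operator of Lemma~\ref{lem:compare} for $m=h_\lambda$. Let $\mathcal A_\epsilon$ be the average over rotations against a smooth approximate identity on $SO(d)$. It commutes with $U_\lambda$ and preserves supports in $B(0,n)$, and the operators $\Omega_{kj}\mathcal A_\epsilon$ are bounded. By Lemma~\ref{lem:compare}(i), $\mathcal E\mathcal A_\epsilon\I v\to0$. Since $\|\mathcal E\|\le2$,
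\[
\limsup\|\mathcal E\I v\|\le2\|b-\mathcal A_\epsilon b\|,
\]
and the right side tends to $0$ with $\epsilon$.

The lemma follows by applying these properties to the successive factors of $W$.
\end{proof}

\begin{lem}\label{lem:kac}
We have
\[
\Lambda:=\int_\R\big\langle\big(\mathcal W(\chi_{(-\infty,\tau)})+\mathcal W(\chi_{(\tau,\infty)})\big)\check\eta,\check\zeta\big\rangle\,d\tau=-\frac{c_n}{2\pi^2n}.
\]
\end{lem}

\begin{proof}
Replace $h$ by the Schwartz function $a(u)=h(u)-h(u+M)$, and call the resulting integral $\Lambda_M$. The integrand is uniformly bounded, and it vanishes for $|\tau|>n$ because $\check a$ is supported in $[-1,1]$. As $a(D)\to h(D)$ strongly, $\Lambda_M\to\Lambda$ when $M\to\infty$.

Put $S_0=0$ and $S_j=e_1+\dots+e_j$. Writing out the convolutions,
\[
\langle\mathcal W(\phi)\check\eta,\check\zeta\rangle=\int\Big(\phi(x)-\prod_{j=0}^{n-1}\phi(x+S_j)\Big)\check\eta(x)\,\overline{\check\zeta(x+S_{n-1})}\prod_{j=1}^{n-1}\check a(e_j)\,de\,dx.
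\]
Integrating first in $\tau$ and then in $x$, we obtain
\[
\Lambda_M=\int_{\R^{n-1}}\Big(\max_{0\le j<n}S_j-\min_{0\le j<n}S_j\Big)\check k(-S_{n-1})\prod_{j=1}^{n-1}\check a(e_j)\,de.
\]
Kac's identity \cite{Kac54} says that $\max_{0\le j<n}S_j$ and $\sum_{j=1}^{n-1}\max(S_j,0)/j$ have the same average over all permutations of $e_1,\dots,e_{n-1}$. We apply it to $e$ and to $-e$. The weight in the integral is symmetric, so
\[
\Lambda_M=\sum_{j=1}^{n-1}\frac1j\int_\R|t|\,(a^j)^\vee(t)\,(ka^{n-1-j})^\vee(-t)\,dt.
\]
Here $t(a^j)^\vee(t)=i((a^j)')^\vee(t)$. As $M\to\infty$, $(a^j)'\to(h^j)'$ weakly in $L^2$, and $ka^{n-1-j}\to kh^{n-1-j}$ in $L^2$.

Let $\beta_j=((h^j)')^\vee$. This is a Schwartz function with $\beta_j(0)=-1/(2\pi)$. From $k(u)=-uh'(u)$ we get $(kh^{l-1})^\vee=i\beta_l'/l$. Therefore
\[
\Lambda=-\sum_{\substack{j+l=n\\ j,l\ge1}}\frac{I_{j,l}}{jl},\qquad I_{j,l}=\int_\R\sgn(t)\beta_j(t)\beta_l'(-t)\,dt.
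\]
Finally,
\[
I_{j,l}+I_{l,j}=-\int_\R\sgn(t)\frac d{dt}\big(\beta_j(t)\beta_l(-t)\big)\,dt=2\beta_j(0)\beta_l(0)=\frac1{2\pi^2},
\]
and $\sum_{j+l=n}1/(jl)=2c_n/n$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:moments}]
We start with the two extreme values of $s$. The operators $\Pi-Q_{s_*}$ and $\Pi-Q_{s_*}^n$ are $s_*$-concentrated. Lemma~\ref{lem:schatten} with $q=1$ thus gives
\[
\tr(T_L-T_L^n)=F(s_*)+O(L^{d-1}).
\]
For $s=L$, insert $1=\chi+\chi_{A^c}$ between the factors of $Q_L^n$. Then $F(L)$ is a sum of traces of products, each of which contains both $\chi Q_L\chi_{A^c}$ and $\chi_{A^c}Q_L\chi$. Hence, by \eqref{isop},
\[
|F(L)|\lesssim\|\chi_{A^c}Q_L\chi\|_2^2\lesssim L^{2d}\sum_{x\in\mathcal N_{1/L}}V\big(B(x,2/L)\cap A\big)\,V\big(B(x,2/L)\setminus A\big)\lesssim L^{d-1}.
\]
With the substitution $s=L^\beta$ we arrive at
\[
\frac{\tr(T_L-T_L^n)}{L^{d-1}\log L}=-\int_{\log s_*/\log L}^1\frac{sF'(s)}{L^{d-1}}\,d\beta+o(1).
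\]
It is therefore enough to prove that \eqref{derivative} is bounded, and that it tends to $-c_n\kappa_d\Per(A)$ when $s\to\infty$ and $\lambda\to\infty$.

Let $\Gamma$ be $\Gamma_0$ or $\Gamma_1$. Both for $E=A$ and for $E=A^c$, the operator $W$ is a sum of boundedly many terms $Q_s^a\chi_EZ\chi_EQ_s^b$, with $\|Z\|\le1$ and $0\le a,b<n$. For $E=A$ this is clear. For $E=A^c$, substitute $\chi=1-\chi_E$ and note that the two terms without $\chi_E$ cancel. It follows that
\[
|\Gamma(y)|\lesssim\frac1{sL^{d-1}}\sum_{a<n}\big(\|\chi_EQ_s^a\varphi_y\|^2+\|\chi_EQ_s^a\psi_y\|^2\big).
\]
The functions $Q_s^a\varphi_y$ and $Q_s^a\psi_y$ are supported in $B(y,n/s)$, and they are the symmetric kernels of $s$-concentrated operators. Put $R=n+1$. Integrating in $y$ and using \eqref{HS}, we find
\[
\int_{B(x,1/s)}|\Gamma|\,dV\lesssim V(E\cap B(x,R/s)).
\]
Now set
\[
G(x)=\int_{B(x,1/s)}\frac{\Gamma(y)}{V(B(y,1/s))}\,dV(y).
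\]
Then $\int G\,dV=\int\Gamma\,dV$. Choosing the better $E$ and using \eqref{isop}, we get $|G(x)|\lesssim s^{d-1}\mu(B(x,R/s))$. By Fubini's theorem,
\begin{equation}\label{fubini}
s\int_\M\Gamma\,dV=\int\Bigg(s^d\int_{B(p,R/s)}\frac{G(x)}{s^{d-1}\mu(B(x,R/s))}\,dV(x)\Bigg)d\mu(p),
\end{equation}
where $0/0$ is read as $0$. The quotient is bounded, and hence so is \eqref{derivative}.

Let $s,\lambda\to\infty$, and fix a point $p$ where \eqref{degiorgi} holds. Let $y=\exp_p(\xi/s)$, and identify $T_y\M$ with $T_p\M$ by parallel transport. The change from the chart at $y$ to the chart at $p$ tends in $C^1$ to the translation by $\xi$. So Lemma~\ref{lem:rays} applies, with $f$ the characteristic function of $\{z:(z+\xi)\cdot\nu>0\}$. It gives $\Gamma(y)\to\gamma(\xi\cdot\nu)$, where
\[
\gamma(a)=(2\pi)^{1-d}\int_{\mathbb S^{d-1}}\big\langle\mathcal W(\chi_{\{t:\,t\,\omega\cdot\nu+a>0\}})\check\eta,\check\zeta\big\rangle\,d\omega.
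\]
This function vanishes for $|a|\ge n$. Substitute $\tau=-a/(\omega\cdot\nu)$ and use that $|\omega\cdot\nu|$ has integral $|\mathbb B^{d-1}|$ over each of the two hemispheres. We obtain
\[
\int_\R\gamma=(2\pi)^{1-d}|\mathbb B^{d-1}|\,\Lambda.
\]

By bounded convergence, $G(\exp_p(\xi/s))\to\bar\gamma(\xi\cdot\nu)$, the mean of $\gamma(\xi'\cdot\nu)$ over $\xi'\in B(\xi,1)$. The function $\bar\gamma$ is supported in $[-R,R]$ and has the same integral as $\gamma$. By \eqref{degiorgi}, for $|\xi|<R$ the denominator in \eqref{fubini} tends to $\mathcal H^{d-1}(B(\xi,R)\cap\nu^\perp)$. This number is positive, and it is exactly the area of the slice of $B(0,R)$ through $\xi$ orthogonal to $\nu$. Hence the inner expression in \eqref{fubini} tends to $\int\bar\gamma=\int\gamma$.

By dominated convergence and Lemma~\ref{lem:kac}, the limit of \eqref{derivative} is
\[
n(2\pi)^{1-d}|\mathbb B^{d-1}|\,\Lambda\Per(A)=-c_n\kappa_d\Per(A).\qedhere
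\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:widom}]
Consider the positive measures
\[
\nu_L=\frac1{L^{d-1}\log L}\sum_ju_j\delta_{t_j}
\]
on $[0,1]$. Put $c_1=0$. By Proposition~\ref{prop:moments}, for every $\ell\ge0$,
\[
\int t^\ell\,d\nu_L\longrightarrow(c_{\ell+2}-c_{\ell+1})\kappa_d\Per(A)=\frac{\kappa_d\Per(A)}{\ell+1}.
\]
So $\nu_L$ converges weakly to $\kappa_d\Per(A)\,dt$. We may test this convergence against $\chi_{\{t(1-t)>\delta\}}\,g(t)/(t(1-t))$, which is bounded and continuous almost everywhere. Letting $\delta\to0$ and using Proposition~\ref{prop:tail}, we obtain \eqref{widom}.
\end{proof}

\subsection{Sets of infinite perimeter}

\begin{proof}[Proof of Theorem~\ref{thm:infinite}]
Let $r$ run over the powers of $2$ in $[C/L,1/C]$, with $C$ a large constant, and put
\[
\Sigma=\sum_r(Lr)^{d-1}\#\mathcal M_r.
\]
By Lemma~\ref{lem:pixel}(c), $\Sigma/(L^{d-1}\log L)\to\infty$. We will show that $H$ has $\gtrsim\Sigma$ singular values larger than some fixed $\epsilon>0$. The corresponding eigenvalues satisfy $\epsilon^2<t_j<1-\epsilon^2$, so this suffices.

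Fix a small $c>0$. Given $x\in\mathcal M_r$, cover $B(x,4r)$ by boundedly many balls of radius $cr$. One of them, say $B(p,cr)$, meets $A\cap B(x,4r)$ in a set $E$ with $V(E)\gtrsim r^d$. If $c$ is small enough, the set $E'=B(x,4r)\setminus(A\cup B(p,2cr))$ also has volume $\gtrsim r^d$. All distances between points of $E$ and points of $E'$ lie in $(cr,8r)$. Therefore
\[
X_{x,r}:=\chi_{E'}\Pi\chi_E=\chi_{E'}(\Pi-Q_{1/(cr)})\chi_E.
\]
Lemmas~\ref{lem:lower} and~\ref{lem:schatten}, together with $\|X_{x,r}\|\le1$, give
\[
(Lr)^{d-1}\lesssim\|X_{x,r}\|_2^2\le\|X_{x,r}\|_1\lesssim(Lr)^{d-1}.
\]

Let $X$ be the sum of all the $X_{x,r}$. Its kernel is $\Omega K_L$, where $\Omega=\sum\chi_{E'\times E}$ is supported in $A^c\times A$. The function $\Omega$ is bounded, since a pair of points can only occur when $r$ is comparable to their distance, and then only for boundedly many $x$. Consequently,
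\[
\tr(HX^*)=\iint\Omega K_L^2\approx\Sigma,\qquad\|X\|_2^2=\iint\Omega^2K_L^2\lesssim\Sigma,\qquad\|X\|_1\lesssim\Sigma.
\]
Let $\mathsf n$ be the number of singular values of $H$ larger than $\epsilon$. Then $H=H'+H''$, with $\|H'\|_2^2\le\mathsf n$ and $\|H''\|\le\epsilon$. Hence $\Sigma\lesssim\sqrt{\mathsf n\Sigma}+\epsilon\Sigma$. For small $\epsilon$ this gives $\mathsf n\gtrsim\Sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:variance}]
If $\Per(A)<\infty$, use Proposition~\ref{prop:moments} with $n=2$. Otherwise, use Theorem~\ref{thm:infinite} and $\var(n_A)=\sum_ju_j$.
\end{proof}

\subsection{Optimality and entropy}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Choose small disjoint balls $B(p_k,2\rho_k)$, $k\ge1$, in a fixed compact set, so that $\sum_k\rho_k^d<\infty$. Fix $k$, let $\theta$ be small in terms of $\rho_k$, and put $L=\theta^{-(1-1/d)}$. Note that $(L\theta)^d=\theta$.

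A maximal $1/L$-separated subset of $B(p_k,\rho_k)$ has $\mathsf n\approx(\rho_kL)^d$ points. Let $A^{(k)}$ be the union of the open balls of radius $\theta$ centered at them. These balls are disjoint, and
\[
\Per(A^{(k)})\approx\mathsf n\theta^{d-1}\approx\rho_k^d,\qquad L^dV(A^{(k)})\approx\mathsf n\theta.
\]
Consider $Z=\chi_{B(p_k,2\rho_k)\setminus A^{(k)}}\Pi\chi_{A^{(k)}}$. We claim that, with constants independent of $k$ and $\theta$,
\[
\|Z\|_2^2\gtrsim\mathsf n\theta,\qquad\|Z\|_1\lesssim\mathsf n\theta^{1/2},\qquad\|Z\|^2\lesssim\theta.
\]
For the first bound, apply Lemma~\ref{lem:lower} to each $y\in A^{(k)}$, with $r=C/L$ and $E=B(y,8r)\setminus(B(y,r)\cup A^{(k)})$. This is possible because $A^{(k)}$ occupies only a fraction $O(\theta)$ of $B(y,8r)$. The second bound is Lemma~\ref{lem:schatten} with $s=\sigma=L$, summed over the small balls. For the third, $\|Z\|^2\lesssim\|\chi_{A^{(k)}}Q_L\chi_{A^{(k)}}\|$. Schur's test bounds this norm by $O(L^d\theta^d)=O(\theta)$, since the kernel of $Q_L$ is $O(L^d)$ and vanishes at distances larger than $1/L$.

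For any $c>0$ we have
\[
\|Z\|_2^2\le\sqrt{c\theta}\,\|Z\|_1+\|Z\|^2\,\#\{j:\mathsf s_j(Z)^2>c\theta\}.
\]
So, for a small $c$ independent of $k$ and $\theta$, the operator $Z$ has $\gtrsim\mathsf n$ singular values larger than $\sqrt{c\theta}$.

Now choose $\theta=\theta_k\to0$ so that $\rho_k^d\,\Psi(c\theta_k)\ge k\,\Phi(c\theta_k)$, and let $A=\bigcup_kA^{(k)}$. This set is open and bounded, and $\Per(A)\lesssim\sum_k\rho_k^d<\infty$. For $L=\theta_k^{-(1-1/d)}$, the operator $Z$ is obtained by multiplying $H$ on both sides by projections. Hence $\mathsf s_j(H)\ge\mathsf s_j(Z)$ for all $j$, and
\[
\frac{\sum_j\Psi(u_j)}{L^{d-1}\log L}\gtrsim\rho_k^d\,\frac{L}{\log L}\,\Psi(c\theta_k)\approx\rho_k^d\,\frac{\Psi(c\theta_k)}{\Phi(c\theta_k)}\ge k.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:entropy}]
Put $u=t(1-t)$. Then $\mathfrak h_\alpha(t)\approx u^{\min(\alpha,1)}$ for $\alpha\ne1$, and $\mathfrak h_1(t)\approx u\log(1/u)$. For $\alpha\ge1-1/d$, the result follows from Theorems~\ref{thm:widom} and~\ref{thm:infinite} and the known integral \cite{LSS14}
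\[
\int_0^1\frac{\mathfrak h_\alpha(t)}{t(1-t)}\,dt=\frac{\pi^2}6\Big(1+\frac1\alpha\Big).
\]
For $\alpha<1-1/d$, Theorem~\ref{thm:sharp} with $\Psi(u)=u^\alpha$ gives a Caccioppoli set for which the identity fails.
\end{proof}

\begin{thebibliography}{ALMO26}

\bibitem[ABBF16]{ABBF16} L. Ambrosio, J. Bourgain, H. Brezis and A. Figalli, \emph{BMO-type norms related to the perimeter of sets}, Comm. Pure Appl. Math. 69 (2016).

\bibitem[ALMO26]{ALMO26} J. Antezana, M. Levi, J. Marzo and J. Ortega-Cerd\`a, \emph{Functions of bounded variation and point processes}, arXiv:2606.08304.

\bibitem[BMO16]{BMOC16} C. Beltr\'an, J. Marzo and J. Ortega-Cerd\`a, \emph{Energy and discrepancy of rotationally invariant determinantal point processes in high dimensional spheres}, J. Complexity 37 (2016).

\bibitem[BS87]{BS87} M. Sh. Birman and M. Z. Solomjak, \emph{Spectral theory of self-adjoint operators in Hilbert space}, Reidel, 1987.

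\bibitem[CGT82]{CGT82} J. Cheeger, M. Gromov and M. Taylor, \emph{Finite propagation speed, kernel estimates for functions of the Laplace operator, and the geometry of complete Riemannian manifolds}, J. Differential Geom. 17 (1982).

\bibitem[DL24]{DL24} A. Deleporte and G. Lambert, \emph{Widom's conjecture: variance asymptotics and entropy bounds for counting statistics of free fermions}, arXiv:2405.07796.

\bibitem[EG15]{EG15} L. C. Evans and R. F. Gariepy, \emph{Measure theory and fine properties of functions}, revised ed., CRC Press, 2015.

\bibitem[FLSS26]{FLSS26} S. Fournais, M. D. Larsen, R. Seiringer and J. P. Solovej, preprint, 2026, as quoted in the introduction of \cite{KL26}.

\bibitem[GK06]{GK06} D. Gioev and I. Klich, \emph{Entanglement entropy of fermions in any dimension and the Widom conjecture}, Phys. Rev. Lett. 96 (2006).

\bibitem[H\"or68]{Hor68} L. H\"ormander, \emph{The spectral function of an elliptic operator}, Acta Math. 121 (1968).

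\bibitem[H\"or85]{Hor85} L. H\"ormander, \emph{The analysis of linear partial differential operators III}, Springer, 1985.

\bibitem[HKPV09]{HKPV09} J. B. Hough, M. Krishnapur, Y. Peres and B. Vir\'ag, \emph{Zeros of Gaussian analytic functions and determinantal point processes}, Amer. Math. Soc., 2009.

\bibitem[Kac54]{Kac54} M. Kac, \emph{Toeplitz matrices, translation kernels and a related problem in probability theory}, Duke Math. J. 21 (1954).

\bibitem[KL26]{KL26} A. Kulikov and M. D. Larsen, \emph{Sharp estimates for eigenvalues of localization operators with applications to area laws}, arXiv:2603.23832.

\bibitem[LW80]{LW80} H. J. Landau and H. Widom, \emph{Eigenvalue distribution of time and frequency limiting}, J. Math. Anal. Appl. 77 (1980).

\bibitem[LSS14]{LSS14} H. Leschke, A. V. Sobolev and W. Spitzer, \emph{Scaling of R\'enyi entanglement entropies of the free Fermi-gas ground state: a rigorous proof}, Phys. Rev. Lett. 112 (2014).

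\bibitem[LSS17]{LSS17} H. Leschke, A. V. Sobolev and W. Spitzer, \emph{Trace formulas for Wiener--Hopf operators with applications to entropies of free fermionic equilibrium states}, J. Funct. Anal. 273 (2017).

\bibitem[LMO23]{LMO23} M. Levi, J. Marzo and J. Ortega-Cerd\`a, \emph{Linear statistics of determinantal point processes and norm representations}, arXiv:2311.03204.

\bibitem[MZ26]{MZ26} P. Ma and D. Zheng, \emph{Widom asymptotics for spatial compressions of Schr\"odinger spectral projections}, arXiv:2610.29076.

\bibitem[Mag12]{Mag12} F. Maggi, \emph{Sets of finite perimeter and geometric variational problems}, Cambridge Univ. Press, 2012.

\bibitem[Sob13]{Sob13} A. V. Sobolev, \emph{Pseudo-differential operators with discontinuous symbols: Widom's conjecture}, Mem. Amer. Math. Soc. 222 (2013).

\bibitem[Sob17]{Sob17} A. V. Sobolev, \emph{Functions of self-adjoint operators in ideals of compact operators}, J. Lond. Math. Soc. 95 (2017).

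\bibitem[Swi10]{Swi10} B. Swingle, \emph{Entanglement entropy and the Fermi surface}, Phys. Rev. Lett. 105 (2010).

\bibitem[Wid82]{Wid82} H. Widom, \emph{On a class of integral operators with discontinuous symbol}, in Toeplitz Centennial (Tel Aviv, 1981), Birkh\"auser, 1982.

\end{thebibliography}

\end{document}
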